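\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}

\title{Supermassive boson stars: a tidal gap for every non-negative potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Torres, Capozziello and Lambiase proposed several ways of telling a supermassive boson star from a black hole, among them the measurement of its multipole moments. A spherical star, however, has exactly the moments of a Schwarzschild black hole. Here we prove that its tidally induced moments always differ, by an amount that no choice of a non-negative scalar potential can make small. All electric Love numbers of a ground state are positive, and its tidal deformability satisfies $\Lambda\ge1/15$. All magnetic Love numbers are negative, for excited states too. We give explicit bounds at every multipole order, in full general relativity.
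\end{abstract}

Whether a dark compact object is a black hole or a boson star \cite{T1} has to be decided without knowing the mass or the self-interaction of the boson. The tests surveyed in Ref.~\cite{T2} do not guarantee a signal of any definite size. The sharpest of them compares the multipole moments with those of Kerr, and it gives no signal for a spherical star.

Tides offer a way out, because the static Love numbers of a black hole vanish \cite{BH}. Those of boson stars have been computed numerically for free, quartic, solitonic and axionic potentials \cite{MY,C,S,Ax,Z}. Sennett et al.\ \cite{S} found $\Lambda\gtrsim280$ for stable quartic stars, but only $\Lambda\gtrsim1.3$ for solitonic ones. This leaves open whether another potential could bring $\Lambda$ to zero. The general bounds that we know of do not settle the matter. The causality limit of Ref.~\cite{Gap} is slightly violated by solitonic stars, for which that work finds $\Lambda=1.21$. The lower bound of Ref.~\cite{MS} is the Love number of a perfect mirror, and leaves no gap around zero.

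We consider the action $(16\pi)^{-1}\int[R-2|\nabla\Psi|^2-2V(|\Psi|^2)]$, with $G=c=1$. The potential is any smooth function with $V\ge0$, $V(0)=0$ and $V'(0)=\mu^2>0$. A boson star is a non-trivial, smooth, asymptotically flat solution with a regular center,
\[
-e^{2\nu}dt^2+\frac{dr^2}{q^2}+r^2d\Omega^2,\qquad q^2=1-\frac{2m(r)}r>0,\qquad \Psi=\phi(r)e^{-i\omega t},
\]
where $0<\omega<\mu$, $\nu(\infty)=0$, and the real functions $\phi,\phi_r$ decay exponentially. Its mass is $M=m(\infty)$. We call it a ground state if $\phi$ has no zeros. Stability is not assumed.

Fix $\ell\ge2$ and put $L=\ell(\ell+1)$. A static electric tide has $\delta\nu=\xi_1(r)P_\ell(\cos\theta)$. A magnetic one has $\delta g_{t\varphi}=-r^2\varpi(r)\sin^2\theta\,P_\ell'(\cos\theta)$. The perturbations are regular at the center, and $\delta\Psi$ decays at infinity. The Love numbers are defined by
\begin{equation}\label{love}
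\xi_1=h_S+2k^E_\ell\frac{M^{2\ell+1}}{r^{\ell+1}}\,[1+O(1/r)],\qquad
\varpi=\varpi_S-2k^B_\ell\frac{M^{2\ell+1}}{r^{\ell+2}}\,[1+O(1/r)].
\end{equation}
Here the polynomials $h_S=r^\ell+\dots$ and $\varpi_S=r^{\ell-1}+\dots$ are the horizon-regular tides of a black hole of mass $M$. Up to positive factors these are the conventions of Ref.~\cite{C}, and the deformability of Ref.~\cite{S} is $\Lambda=\frac23k_2^E$.

\medskip\noindent{\bf Theorem.} {\it For every such potential and every $\ell\ge2$:}
\begin{enumerate}
\item {\it Every ground state has a finite electric Love number, and}
\[
k_\ell^E\ge\frac{(5/4)^\ell}{2(2\ell+1)^2}.
\]
\item {\it For the quadrupole of a ground state, $k_2^E\ge1/10$, that is, $\Lambda\ge1/15$.}
\item {\it Every boson star, with any number of nodes, has}
\[
k_\ell^B\le-\frac{3^{-\ell}}{4(2\ell+1)^2}.
\]
{\it For a ground state, $3^{-\ell}$ can be replaced by $(5/4)^\ell$.}
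\end{enumerate}

How can the response be bounded when the perturbation equations contain the unknown functions $V'$ and $V''$? We first confine a few dimensionless variables to a region that does not depend on $V$. This is enough for the magnetic case. In the electric case we use the translation mode of the star to remove $V'$ and $V''$, and then apply a variational bound.

\bigskip
We begin with {\it the structure of the unperturbed star}, using invariant regions in the spirit of Refs.~\cite{Bondi}. A dot will denote $qr\,d/dr$. Define
\[
X=\dot\nu,\quad p=q+X,\quad \chi=q-X,\quad \kappa=r^2\omega^2e^{-2\nu}\phi^2,\quad g=\dot\phi^2,\quad \Pi=\kappa+g-r^2V .
\]
The radial pressure is $\Pi/8\pi r^2$. The Einstein equations and the conservation law read
\[
2m_r=\kappa+g+r^2V,\qquad \Pi=q^2+2qX-1,\qquad \dot\Pi=2q\Pi-2X(\kappa+g)-4qg .
\]
With $D=-2r^2\omega^2e^{-2\nu}\phi\dot\phi$, they give
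\begin{equation}\label{flow}
\dot X=\Pi+\kappa-g-pX,\quad \dot\chi=1-\chi p-2\kappa,\quad \dot p=\Pi-X^2-2g,\quad \dot\kappa=2\chi\kappa-D .
\end{equation}
At the center, $q=p=\chi=1$ and $X=\kappa=g=\Pi=0$.

Since $V\ge0$ and $\phi(0)\neq0$, we have $q<1$ for $r>0$. Therefore
\[
\Big(\frac{e^\nu\Pi}{qr^2}\Big)^{\textstyle\cdot}=-\frac{e^\nu}{qr^2}\Big[(\kappa+g)\frac{1-q^2}{q}+4qg\Big]\le0 .
\]
The differentiated quantity vanishes at infinity, so $\Pi\ge0$. It follows that $X>0$ for $r>0$ and that $\Pi/r^2$ decreases. Integrating $2m_r\ge\Pi$ then gives
\begin{equation}\label{press}
0\le\Pi\le3(1-q^2).
\end{equation}
Wherever $\dot p>0$ we have $X^2<\Pi$, and so $p<q+\sqrt{3(1-q^2)}\le2$. Thus $p\le2$ in every boson star.

For a ground state take $\phi>0$. We claim that $\phi_r<0$ for $r>0$. If $\phi_r$ were positive somewhere, there would be an interval $(r_1,r_2)$ on which $\phi>c$, with $\phi=c>0$ at both ends and $\phi_r(r_1)=0$. The function $\Pi/r^2-\omega^2c^2e^{-2\nu}+V(c^2)$ strictly decreases on this interval. But it equals $q^2\phi_r^2$ at both ends, which is a contradiction. So $\phi_r\le0$. At a zero of $\phi_r$ with $r>0$ we would then have $\phi_{rr}=0$. The differentiated Klein--Gordon equation would give $q^2\phi_{rrr}=2\omega^2e^{-2\nu}\nu_r\phi>0$, contradicting $\phi_r\le0$.

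In particular $D\ge0$. By (\ref{flow}),
\begin{equation}\label{tau}
\tau=1-\chi^2-\kappa\qquad\text{obeys}\qquad \dot\tau=-2\chi\tau+4X\chi^2+D .
\end{equation}
Hence $r^2e^{-2\nu}\tau$ is non-decreasing, and $\tau\ge0$. This gives $\dot\chi\ge2\chi^2-1-\chi p$. If $\chi<-1/\sqrt5$, then $\Pi\ge0$ forces $p>3/\sqrt5$, so that $\dot\chi>0$. Every ground state therefore has
\begin{equation}\label{chi}
-1/\sqrt5\le\chi\le1 .
\end{equation}

\bigskip
Next we set up {\it a comparison with the black hole}. To each sphere in the star we associate the sphere in the Schwarzschild exterior that has the same $\chi$. There $\chi$ increases from $-\infty$ at the horizon to $1$ at infinity, and $q,X,p$ take the values
\[
q_0=\frac{S+\chi}3,\qquad X_0=\frac{S-2\chi}3,\qquad p_0=q_0+X_0,\qquad\text{where } S=\sqrt{3+\chi^2}.
\]
Put $\sigma=X_0/S\in[0,1)$. We shall freely use the identities
\begin{gather*}
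S=2q_0+X_0,\qquad p_0^2=1+X_0^2,\qquad 2p_0=q_0+1/q_0=(1+\sigma)S,\\
X_0S=1-\chi p_0,\qquad dX_0/d\chi=-p_0/S,\qquad dp_0/d\chi=-\sigma .
\end{gather*}
The pressure is measured by $\Delta=q-q_0=X-X_0\ge0$. Indeed $p=p_0+2\Delta$ and $\Pi=\Delta(2S+3\Delta)$. Equations (\ref{flow}) become
\begin{equation}\label{flow0}
\begin{gathered}
\dot\chi=X_0S-2(\kappa+\chi\Delta),\qquad \dot X_0=-p_0X_0+(1+\sigma)(\kappa+\chi\Delta),\\
\dot\Delta=-g-\sigma\kappa+\Delta(2q_0-\sigma\chi+\Delta).
\end{gathered}
\end{equation}
For every star, $p\le2$ implies $X_0^2\le3$. For a ground state, (\ref{chi}) implies
\begin{equation}\label{range}
X_0^2\le\tfrac45,\qquad \sigma\le\tfrac12,\qquad \tfrac1{\sqrt5}\le q_0\le1\le p_0\le\tfrac3{\sqrt5},\qquad \sqrt3\le S\le2 .
\end{equation}
Moreover, (\ref{press}) says that $3q^2-\chi q\le2$, or $6\Delta\le\sqrt{24+\chi^2}-\chi-2S$. On the interval (\ref{chi}) the right side is decreasing and concave. Its value at the left end and its tangent at $\chi=1$ give
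\begin{equation}\label{delta}
\Delta\le\tfrac3{10}\min(1,\,1-\chi).
\end{equation}

\bigskip
We can now bound {\it the magnetic response}. An axial perturbation leaves $\Psi$ unchanged, so that $R^t{}_\varphi=0$. This is Hartle's frame-dragging equation \cite{H} without its fluid source:
\begin{equation}\label{ax}
\ddot\varpi+(3q-X)\dot\varpi=(L-2)\varpi .
\end{equation}
Its regular solution is positive and increasing, and can be normalized as in (\ref{love}).

In the Schwarzschild metric the equation is $(r-2M)(r\varpi_{rr}+4\varpi_r)=(L-2)\varpi$. Regard $f=\dot\varpi_S/\varpi_S$, computed in that metric, as a function of $\chi$, and put $j=-df/d\chi$. Then $f(1)=\ell-1$. Sturm comparison with the $\ell=2$ solution $r-2M$ gives $f\ge1/q_0=q_0+2X_0$. Equation (\ref{ax}) and its derivative become
\begin{equation}\label{ricB}
f^2+(3q_0-X_0)f-X_0Sj=L-2,\qquad X_0S\frac{dj}{d\chi}=(2-\sigma)f-j\,[2f+(2+\sigma)\chi].
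\end{equation}

We claim that $\frac12\le j\le1+\sigma$. Near the horizon $q_0S\to\frac12$ and $q_0Sj=1-\frac12(L-6)q_0^2+O(q_0^4)$, while $q_0S(1+\sigma)=1+q_0^2$. So both inequalities hold strictly there. Neither can fail as $\chi$ increases, because
\begin{align*}
j=\tfrac12:&\quad X_0S^2\,\frac{dj}{d\chi}=2q_0f-\chi(2q_0+\tfrac32X_0)>0,\\
j=1+\sigma:&\quad X_0S^2\,\frac{d(j-\sigma)}{d\chi}=X_0(p_0-3f)-(2S+3X_0)\chi\le-3q_0X_0-4q_0^2<0 .
\end{align*}
The first line uses $q_0f\ge1>\chi p_0$. From the claim we obtain
\begin{equation}\label{fb}
f\le\ell-1+2X_0,\qquad f+\chi j\ge1/S .
\end{equation}
The first inequality follows by integration from $\chi=1$. The second is clear for $\chi\ge0$, and for $\chi<0$ its left side is at least $1/q_0+(1+\sigma)\chi=q_0+2/S$.

In the star, define $\varpi_0$ by $\dot\varpi_0=f(\chi)\varpi_0$, normalized so that $\varpi_0-\varpi_S$ decays exponentially. The Wronskian ${\cal W}=r^3e^{-\nu}(\varpi\dot\varpi_0-\varpi_0\dot\varpi)$ vanishes at the center and tends to $-2(2\ell+1)k^B_\ell M^{2\ell+1}$. By (\ref{flow0}) and (\ref{ricB}),
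\[
\dot{\cal W}=2r^3e^{-\nu}\varpi\varpi_0\,[\,j\kappa+(f+\chi j)\Delta\,]\ge r^3e^{-\nu}\varpi\varpi_0\,(\kappa+\Delta/S).
\]
Thus ${\cal W}\ge0$, so $\varpi/\varpi_0$ decreases to $1$, and $\varpi\ge\varpi_0$.

The function $J_B=r^3e^{-\nu}\varpi_0^2X_0^{2\ell+1}$ goes from $0$ at the center to $M^{2\ell+1}$ at infinity. By (\ref{flow0}) and (\ref{fb}),
\begin{align*}
\frac{\dot J_B}{r^3e^{-\nu}\varpi_0^2X_0^{2\ell}}
&=2X_0[f-(\ell-1)p_0-2X_0+\Delta]+(2\ell+1)(1+\sigma)(\kappa+\chi\Delta)\\
&\le2(2\ell+1)(\kappa+\Delta/S).
\end{align*}
Hence $\dot J_B\le2(2\ell+1)X_0^{2\ell}\,\dot{\cal W}$. Integrating, with $X_0^2\le3$ or $X_0^2\le\frac45$, proves item 3.

\bigskip
For {\it the electric response} the scalar field is perturbed as well. From now on the star is a ground state. Following Ref.~\cite{G}, write a static metric as $-e^{2\nu}dt^2+e^{-2\nu}\gamma$, and put $Z=(\nu,\phi)$. The field equations are
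\[
R_{ij}(\gamma)=2\,\partial_iZ\cdot\partial_jZ+2W\gamma_{ij},\qquad \nabla^2_\gamma Z=\tfrac12\,\partial W/\partial Z,\qquad W=e^{-2\nu}V-\omega^2e^{-4\nu}\phi^2 .
\]
The background has $\gamma=ds^2+a^2d\Omega^2$, with $a=re^\nu$. The dot equals $a\,d/ds$, and $\dot a=pa$.

In the Regge--Wheeler gauge \cite{RW}, $\delta\gamma=2(H\,ds^2+Ka^2d\Omega^2)P_\ell$ and $\delta Z=\xi P_\ell$. The trace-free angular equation gives $H=0$, and the mixed radial--angular one gives $\dot K=-2\dot Z\cdot\xi$. The equation for $Z$ then becomes
\begin{equation}\label{pol}
\ddot\xi+p\dot\xi=(L+A)\xi,\qquad A=4\dot Z\otimes\dot Z+\tfrac12a^2\,{\rm Hess}\,W .
\end{equation}
This is the system (21)--(22) of Ref.~\cite{S} in symmetric form. Using the background equations one finds
\begin{equation}\label{A}
A_{11}=4X^2+2g-6\kappa-2\Pi,\qquad A_{12}\,\dot\phi=-\dot g-2\chi g-D .
\end{equation}
At infinity $A_{12}$ decays exponentially and $A_{22}/r^2\to\mu^2-\omega^2>0$. Differentiating the background equation for $Z$, and using $\dot p-p^2=-1-2|\dot Z|^2$, shows that the translation mode $\dot Z/a$ solves (\ref{pol}) with $L=2$.

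System (\ref{pol}) is the Euler--Lagrange equation of
\[
Q[\eta]=\int{\cal Q}\,ds,\qquad {\cal Q}=|\dot\eta|^2+\eta\cdot(L+A)\eta .
\]
We write $\simeq$ for equality up to a total derivative $\dot B+pB=d(aB)/ds$. Since $\dot\phi<0$, we may set $\eta=(h,b\dot\phi)$. Put $N=2hb-Xb^2$. We eliminate $A_{22}$ with the translation mode, which is Jacobi's substitution with $B=b^2\dot\phi(\ddot\phi-p\dot\phi)$. The result is
\[
{\cal Q}\simeq\dot h^2+(L+A_{11})h^2+g(\dot b+pb)^2+(L-2)gb^2-(\dot g+2\chi g+D)N .
\]
Now use $-\dot gN\simeq g(\dot N+pN)$, and subtract the total derivative with $B=Yh^2$, where $Y(r)$ is arbitrary. Since $\Pi+\kappa=4qX-X^2-\tau$, collecting terms gives
\begin{equation}\label{master}
\begin{split}
{\cal Q}\simeq{}&(\dot h+gb-Yh)^2+g(\dot b+qb+h)^2-{\cal E}[Y]\,h^2-DN\\
&+g\,[\,h^2+(2Y+6X-4q)hb+(\tau+L-2)b^2\,],
\end{split}
\end{equation}
where
\[
{\cal E}[Y]=\dot Y+pY+Y^2-L-4X^2+6\kappa+2\Pi .
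\]
No derivative of the potential remains. We shall use (\ref{master}) with two different choices of $Y$.

\bigskip
The first choice yields {\it a variational bound}. Take $Y=2q-3X-\tau/X$. Equations (\ref{flow}) and (\ref{tau}) give ${\cal E}[Y]=2-L+g-D/X-g\tau/X^2$. Then (\ref{master}) is a sum of non-negative terms:
\[
{\cal Q}\simeq(\dot h+gb-Yh)^2+g(\dot b+qb+h)^2+\Big(\frac{g\tau}{X^2}+\frac DX\Big)(h-Xb)^2+(L-2)|\eta|^2 .
\]
So $Q[\eta]\ge(L-2)\int|\eta|^2ds$ for smooth $\eta$ with compact support in $r>0$. Such functions are dense in the space $\cal H$ with squared norm $\int(|\dot\eta|^2+|\eta|^2+r^2\eta_2^2)\,ds$. Since $A_{11}$ and $A_{12}$ are bounded and $A_{22}/r^2$ has a positive limit, $Q$ is bounded and coercive on $\cal H$.

The function $(h_S,0)$, cut off near the center, solves (\ref{pol}) up to an exponentially decaying error. By the Lax--Milgram theorem, exactly one correction in $\cal H$ turns it into a solution $\xi$. Finiteness of the norm excludes the singular solutions at the center. At infinity, $\xi_2$ obeys a massive equation with an exponentially small source, and so decays exponentially. Then $\xi_1$ obeys the Schwarzschild equation up to exponentially small terms. It therefore has the form (\ref{love}), with a unique and finite $k_\ell^E$.

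Let $\zeta=(h,b\dot\phi)$ be a trial deformation. Assume that $\zeta,\dot\zeta=O(r^\ell)$ at the center, and that $\zeta-(h_S,0)$ and its derivative decay exponentially. Then $\eta=\xi-\zeta\in\cal H$. Integration by parts with (\ref{pol}) gives
\[
a\zeta\cdot\dot\zeta-\int_0^s{\cal Q}[\zeta]\,ds=a(\eta\cdot\dot\zeta-\zeta\cdot\dot\eta+\eta\cdot\dot\eta)-\int_0^s{\cal Q}[\eta]\,ds .
\]
Letting $s\to\infty$ and using $Q[\eta]\ge0$, we obtain
\begin{equation}\label{var}
2(2\ell+1)\,k_\ell^EM^{2\ell+1}\ge\lim_{s\to\infty}\Big(ah\dot h-\int_0^s{\cal Q}[\zeta]\,ds\Big).
\end{equation}
This is the analogue of the Spruch--Rosenberg bound on scattering lengths \cite{SR}.

\bigskip
The second choice of $Y$ defines {\it the trial deformation}, which is modeled on the black hole tide $h_S\propto r(r-2M)P_\ell''(r/M-1)$. In the Schwarzschild metric $p=(r-M)/a$ and $X=M/a$. Hence $\dot h_S/h_S=F(p)$, with
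\[
F(p)=2p+\sum_{i=1}^{\ell-2}\frac{p}{(1-z_i^2)p^2+z_i^2},
\]
where $z_i\in(-1,1)$ are the zeros of $P''_\ell$. In particular $F(1)=\ell$, and $2p\le F\le\ell p$ for $p\ge1$. Put $\Gamma=2F'+1$. The vacuum form of (\ref{pol}) and its derivative are
\begin{equation}\label{ricE}
F^2+pF-(p^2-1)(F'+4)=L,\qquad (p^2-1)\Gamma'=(2F-p)\Gamma-15p .
\end{equation}
If $\Gamma$ were negative at some $p>1$ it would keep decreasing, and if it exceeded $5$ it would keep increasing. Both contradict $\Gamma\to5$ as $p\to\infty$. Therefore
\begin{equation}\label{F}
0\le\Gamma\le5,\qquad \ell-\tfrac12(p-1)\le F\le\ell+2(p-1).
\end{equation}
From now on $F$ and $\Gamma$ are evaluated at $p_0$. For $\ell=2$ they are $F=2p_0$ and $\Gamma=5$.

Set
\[
n=2\ell+3,\qquad \epsilon=\frac{7\chi-3}n,\qquad Y=F-(1+\epsilon)\Delta .
\]
By (\ref{chi}) and (\ref{delta}), $\epsilon\ge-6.131/n$ and $-0.263\le\epsilon\Delta\le0.025$. By (\ref{F}), $q_0+F$ lies between $\ell+\frac12(1+\chi)$ and $\ell-2+2q_0+1/q_0$, and it equals the latter if $\ell=2$. Since $q+Y=q_0+F-\epsilon\Delta$, this gives
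\[
v_\ell<q+Y<\ell+1.4,\qquad\text{where } v_2=2.8,\quad v_\ell=\ell+\tfrac14\ \ (\ell\ge3).
\]

We need a solution, for all $r>0$, of
\[
\dot v=v(q+Y-v)+\tfrac23g .
\]
The region $v\ge v_\ell$, $v+\frac23\Delta\le\ell+\frac74$ is invariant as $r$ increases. On its lower boundary $\dot v>0$. On its upper boundary $v\ge\ell+1.55$, so (\ref{flow0}) and $2q_0-\sigma\chi\le2$ give
\[
\dot v+\tfrac23\dot\Delta\le-0.15\times3.55+\tfrac23\times0.3\times2.3<0 .
\]
Start with $v=\ell+1$ at a sequence of radii tending to zero, and take a convergent subsequence. The limit is a global solution in this region. Then $u=2/(3v)$ satisfies
\begin{equation}\label{u}
\dot u=\tfrac23-u(q+Y)-gu^2,\qquad \frac{2}{3(\ell+7/4)}\le u\le\frac2{3v_\ell}.
\end{equation}

Define $\zeta$ by
\[
\dot h=(Y+ug)h,\qquad b=-uh,\qquad h/h_S\to1\ \text{ at infinity}.
\]
It has the behavior required for (\ref{var}). The first square in (\ref{master}) vanishes, and the second term equals $gh^2/9$. Since $D=2\chi\kappa-\dot\kappa$, one more integration by parts, using (\ref{flow}) and (\ref{u}), gives
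\[
-DN=D(2u+Xu^2)h^2\simeq\kappa h^2\big[\tfrac43+u(2Y+4q-\tfrac23X)+u^2(\Pi+\kappa+g-2X^2)\big].
\]
Equations (\ref{flow0}) and (\ref{ricE}) give
\[
{\cal E}[Y]=[\,6+(\Gamma+\epsilon)\sigma+14\Delta/n\,]\,\kappa+(1+\epsilon)g+c_\Delta\Delta,
\]
with $c_\Delta$ as below. All boundary terms vanish at the center. At infinity only $aYh^2$ survives, and it cancels $ah\dot h$ in (\ref{var}). We arrive at
\begin{equation}\label{main}
2(2\ell+1)\,k_\ell^EM^{2\ell+1}\ge\int_0^\infty h^2\,(c_\kappa\kappa+c_gg+c_\Delta\Delta)\,ds,
\end{equation}
where, with $w=2F+2S-2/S$,
\begin{align*}
c_\kappa&=\tfrac{14}3+(\Gamma+\epsilon)\sigma+14\Delta/n-u(2Y+4q-\tfrac23X)-u^2(\Pi+\kappa-2X^2),\\
c_g&=\epsilon-\tfrac19+(2Y+6X-4q)u-(L-1-\chi^2)u^2,\\
c_\Delta&=\chi(5+\Gamma\sigma)-\epsilon w-7X_0S/n+(\epsilon^2+\epsilon+6/n)\Delta .
\end{align*}

\bigskip
It remains to extract {\it the size of the gap}. The function $J_E=ah^2X_0^{2\ell+1}$ goes from $0$ at the center to $M^{2\ell+1}$ at infinity. By (\ref{flow0}) and $F\le\ell p_0$,
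\[
\frac{dJ_E}{ds}\le h^2X_0^{2\ell}\big[(2\ell+1)(1+\sigma)(\kappa+\chi\Delta)+2X_0(ug-\epsilon\Delta)\big].
\]
Put $C_2=1$, and $C_\ell=(5/4)^\ell/(2\ell+1)$ for $\ell\ge3$. Let $\rho=(2\ell+1)C_\ell X_0^{2\ell}$. Then $\rho=5X_0^4\le\frac{16}5$ for $\ell=2$, and $\rho\le1$ for $\ell\ge3$. When $\chi\ge0$ we have $X_0^2\le\frac13$, $\sigma\le\frac13$ and $\rho\le\frac59$. We shall prove that
\begin{equation}\label{three}
c_\kappa\ge\rho(1+\sigma),\qquad c_g\ge\frac{2\rho uX_0}{2\ell+1},\qquad c_\Delta\ge\rho\Big[(1+\sigma)\chi-\frac{2\epsilon X_0}{2\ell+1}\Big].
\end{equation}
Since $\kappa,g,\Delta\ge0$, the integrand of (\ref{main}) is then at least $C_\ell\,dJ_E/ds$. This gives $k_\ell^E\ge C_\ell/[2(2\ell+1)]$, which contains items 1 and 2.

\medskip
(a) {\it The coefficient $c_\kappa$.} From $\tau\ge0$ we have $\Pi+\kappa-2X^2\le4qX-3X^2\le\frac43$. From (\ref{F}),
\[
2Y+4q\le2(\ell-2+2S)+2(1-\epsilon)\Delta .
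\]
Also $2u(1-\epsilon)\le2.51/(\ell+\frac14)\le14/n$. Hence
\[
c_\kappa\ge\tfrac{14}3+(\Gamma+\epsilon)\sigma-2u(\ell-2+2S)-\tfrac43u^2 .
\]
For $\ell\ge3$ this is at least $\frac{14}3-0.35-2.06-0.06>\frac32$, as required. For $\ell=2$, where $u\le\frac5{21}$, it is at least $4.59+4.12\sigma-\frac{20}{21}S$. This exceeds $2$, which suffices when $\chi\ge0$. When $\chi<0$ we have $S^2\le\frac{16}5$, and $\sigma\le\frac12$ gives
\[
c_\kappa\ge2.88+4.12\sigma\ge9.6\sigma\ge5\sigma^4S^4(1+\sigma)=\rho(1+\sigma).
\]

(b) {\it The coefficient $c_g$.} We have $2Y+6X-4q=2F+6X_0-4q_0-2\epsilon\Delta$, with $2\epsilon\Delta\le0.05$.

For $\ell=2$,
\[
2F+6X_0-4q_0=5-5\chi+\frac{5X_0^2}{p_0+1}\ge5-5\chi+2X_0^5,
\]
and $(L-1)u\le\frac{25}{21}$. Therefore
\[
c_g-2uX_0^5\ge\epsilon-\tfrac19+u\,(3.75-5\chi),\qquad \tfrac8{45}\le u\le\tfrac5{21}.
\]
For fixed $u$ the right side is affine in $\chi$. It exceeds $0.16$ at $\chi=1$ and $0.07$ at $\chi=-1/\sqrt5$.

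For $\ell\ge3$ we use $2F+6X_0-4q_0\ge2\ell+1-5\chi$, together with $(L-1)u\le\frac23\ell+\frac12$ and $2\rho X_0/(2\ell+1)\le0.256$. They give
\[
c_g-\frac{2\rho uX_0}{2\ell+1}\ge\epsilon-\tfrac19+u\,(\tfrac43\ell+0.19-5\chi).
\]
Again it is enough to check the two endpoints. At $\chi=-1/\sqrt5$ the bracket exceeds $\frac43(\ell+\frac74)$, so the right side is at least $\frac89-\frac19-0.682>0$. At $\chi=1$ it is at least $\frac13-0.17>0$ if $\ell=3$. If $\ell\ge4$ it is at least $(\frac89\ell-1.21)/(\ell+\frac74)-\frac19>0$.

\medskip
(c) {\it The coefficient $c_\Delta$.} The right side of the last inequality in (\ref{three}) is less than $0.8$. For $\chi\ge0$ it is at most $\frac59(\frac43+0.1)$. For $\chi<0$ its bracket is at most $\chi+\frac2{35}(3-7\chi)\le\frac6{35}$, and $\rho\le\frac{16}5$.

The last term of $c_\Delta$ is at least $-0.131\Delta/n\ge-0.006$. So it suffices to show that
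\[
c:=\chi(5+\Gamma\sigma)-\epsilon w-7(1-\chi p_0)/n\ge0.81 .
\]
By (\ref{range}) and (\ref{F}), $w\ge2\ell+1.96$. Also $w\le2\ell-4+4p_0+2S-2/S$. This upper bound is convex on $0\le\chi\le1$, and its endpoint values show that $w\le n$ there. We distinguish three ranges of $\chi$.

If $\frac37\le\chi\le1$, then $c\ge5\chi-(7\chi-3)-(1-\chi)\ge1$.

If $0\le\chi\le\frac37$, then
\[
nc\ge5n\chi+(3-7\chi)(2\ell+1.96)-7(1-\chi)\ge4\ell-1.12>0.9\,n .
\]

If $\chi=-y<0$, with $y\le1/\sqrt5$, then
\[
nc\ge-7.5\,ny+(3+7y)w-7-9.4y .
\]
For $\ell\ge3$ the right side is at least $5.55\ell-9.26>0.82\,n$. For $\ell=2$ we have $w=4p_0+2S-2/S\ge4\sqrt3$ in this range, so it is at least $13.78-13.41y>7=n$.

This establishes (\ref{three}) and completes the proof of the theorem. \hfill$\square$

\bigskip
Finally, we turn to {\it the observational meaning} of the gap. The deformability enters the gravitational-wave phase of an inspiral at fifth post-Newtonian order, and for supermassive binaries it is a target of LISA \cite{C}. A measurement of $\Lambda<1/15$, which includes any negative value, would exclude all the ground states considered here at once. It would require no knowledge of the boson mass or couplings.

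The constants are not claimed to be optimal. The solitonic value $1.21$ of Ref.~\cite{Gap} is about eighteen times our bound, and the true infimum remains to be found. The absence of nodes appears to be essential in items 1 and 2, since the electric Love numbers of the first excited state are found numerically to change sign \cite{Z}. Rotating, charged and non-minimally coupled stars are not covered. Within the class treated here, no choice of potential allows a boson star to reproduce the tidal response of a black hole, or to approach it.

\end{document}
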